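\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\LRO}{\mathrm{LR}_\Omega}

\begin{document}

\title[Repetitivity and the Littlewood conjecture]{Repetitivity for rectangles and the Littlewood conjecture: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes, Koivusalo, and Walton proved that cubical cut and project sets which are linearly repetitive with respect to aligned rectangles exist only in codimension one, and that in dimension greater than one their existence is equivalent to the failure of the corresponding Littlewood conjecture. We give a short proof of this theorem from first principles. It does not use the classification of linearly repetitive sets, and the two transference theorems which it needs are each proved in a few lines by the pigeonhole principle. The same argument gives the other theorems of their paper, as well as their conjecture about convex shapes.
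\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statements of results}

A point set in $\R^d$ is {\bf linearly repetitive (LR)} if each of its patterns can be found, near any location, within a distance proportional to the size of the pattern. Lagarias and Pleasants \cite{LP} proposed aperiodic sets of this kind as models of perfectly ordered quasicrystals. Haynes, Koivusalo, and Walton \cite{HKW} asked what happens when the patterns are allowed to be long and thin. Given a collection $\mc{A}$ of shapes in $\R^d$, they call a cut and project set $Y$ {\bf LR with respect to $\mc{A}$} if, for some $C>0$ and all $\Omega\in\mc{A}$, each ball of volume $C|\Omega|$ contains an occurrence of each pattern of shape $\Omega$ in $Y$. Full definitions are in Section \ref{sec.Prelim}.

Let $\mc{R}_d$ be the collection of rectangles in $\R^d$ with integer vertices, positive volume, and sides parallel to the axes. The purpose of this paper is to give a simple proof of the main result of \cite{HKW}, which is Theorem 1.2 there.

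\begin{theorem}\label{thm.Main}
Let $k>d\ge 1$. For $k-d>1$, no $k$ to $d$ cubical cut and project set is $\mathrm{LR}$ with respect to $\mc{R}_d$. For $k-d=1$, such a set exists if and only if some $(\alpha_1,\ldots,\alpha_d)\in\R^d$ satisfies
\begin{equation}\label{eqn.LC}
\liminf_{n\to\infty}n\|n\alpha_1\|\cdots\|n\alpha_d\|>0.
\end{equation}
More precisely, a cubical cut and project set defined by the linear form $\alpha_1x_1+\cdots+\alpha_dx_d$ is $\mathrm{LR}$ with respect to $\mc{R}_d$ if and only if \eqref{eqn.LC} holds.
\end{theorem}

For $d=2$, the assertion that \eqref{eqn.LC} never holds is the Littlewood conjecture.

The proof in \cite{HKW}, which is the only one known to us, has three substantial inputs. From the proof of the classification of LR cubical sets \cite{HKWchar} it takes a decomposition of a finite index subgroup of $\Z^d$, whose summands must then be shown to span coordinate planes. It passes between \eqref{eqn.LC} and its dual form by Mahler's transference theorem \cite{Mahl}. Finally, it obtains density of orbits from an inhomogeneous transference theorem in \cite[Chapter V]{Cass}. The classification has since been extended to polytopal windows \cite{KW,Walt}, for the usual notion of LR. A related problem about gaps was treated by Haynes and Marklof \cite{HM}, using the dynamical form of the Littlewood conjecture and compactness in the space of lattices.

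Our proof needs none of these results. As in \cite{HKW} we test repetitivity on thin rectangles, but we ask only which entries of the defining matrix are rational. This removes the need for any structure theory. For the passage to the dual form we pack a torus with small boxes and project to a circle (Lemma \ref{lem.Dual}). This one argument gives both directions in every dimension, with no case distinctions. Density of orbits is a second application of the pigeonhole principle (Lemma \ref{lem.Dense}).

With little further work we obtain the remaining results of \cite{HKW}. Following that paper, call $Y$ {\bf $\LRO$ with respect to $\mc{A}$} if the definition above holds with translates of $C\Omega$ in place of balls of volume $C|\Omega|$. The next statement is \cite[Theorems 1.5 and 1.6]{HKW}.

\begin{theorem}\label{thm.Omega}
A $k$ to $d$ cubical cut and project set which is $\LRO$ with respect to $\mc{R}_d$ exists if and only if $d=m_1+\cdots+m_{k-d}$, where each $m_i\ge1$ is a dimension in which \eqref{eqn.LC} has a solution. For $k=2d$, the matrices defining such sets form a set of Hausdorff dimension $d$.
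\end{theorem}

For general convex shapes the answer is negative.

\begin{theorem}\label{thm.Convex}
If $(k,d)\ne(2,1)$, then no $k$ to $d$ cubical cut and project set is $\mathrm{LR}$ or $\LRO$ with respect to the collection of convex polytopes with integer vertices and inradius at least $1$.
\end{theorem}

Our last result allows the other standard choice of window.

\begin{theorem}\label{thm.Canonical}
Theorems \ref{thm.Main}--\ref{thm.Convex} also hold for canonical cut and project sets.
\end{theorem}

The last two theorems contain \cite[Theorems 1.1, 1.4, and 1.8]{HKW}. They also prove \cite[Conjecture 8.1]{HKW}, which asserts the conclusion of Theorem \ref{thm.Convex}, for $d>1$ and both windows, for the larger collection of convex sets of inradius at least $1/2$.

Section \ref{sec.Prelim} contains the definitions and four lemmas, and Section \ref{sec.Main} completes the proof of Theorem \ref{thm.Main}. These two sections are self-contained. The other theorems are proved in Sections \ref{sec.Other} and \ref{sec.Canonical}.

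\subsection{Notation}
We put $r=k-d$ and $\T=\R/\Z$. The distance from $t\in\R$ to $\Z$ is $\|t\|$, the sup norm of a vector $x$ is $|x|$, and the volume of a set $\Omega$ is $|\Omega|$. Floors and fractional parts of vectors are taken coordinatewise. For an integer vector $x$ we write
\[H(x)=\prod_j\max(1,|x_j|).\]
Constants implied by $\ll$ and $\gg$ may depend on $Y$, but not on the shape under consideration.

\section{Preliminary results}\label{sec.Prelim}

\subsection{Cut and project sets}
Let $L=(\alpha_{ij})$ be a real $r\times d$ matrix, whose rows we regard as linear forms $L_1,\ldots,L_r$, and let $E=\{(x,L(x)):x\in\R^d\}\subseteq\R^k$. Fix a linear projection $\pi$ of $\R^k$ onto $E$ which is injective on $\Z^k$. A bounded {\bf window} $\mc{W}\subseteq\R^r$ and a point $s\in\R^k$ determine the {\bf strip} and the {\bf cut and project set}
\[\mc{S}=\{(x,u):u-L(x)\in\mc{W}\},\qquad Y=\pi(\mc{S}\cap(\Z^k+s)).\]
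We always take $s$ to be {\bf regular}, meaning that $\Z^k+s$ misses the boundary of $\mc{S}$. The set $Y$ is {\bf cubical} if $\mc{W}=[0,1)^r$, if $E+\Z^k$ is dense in $\R^k$, and if $Y$ has no nonzero period. The last two requirements are equivalent, respectively, to
\begin{itemize}
\item[(I)] $L(\Z^d)$ is dense in $\T^r$;
\item[(A)] $L(v)\notin\Z^r$ for all nonzero $v\in\Z^d$.
\end{itemize}
For (I), note that $E+\Z^k$ is the preimage of $\Z^r+L(\Z^d)$ under $(x,u)\mapsto u-L(x)$. For (A), every element of $E\cap\Z^k$ is a period. Conversely, a period has the form $\pi(z)$, where translation by $z\in\Z^k$ preserves $\mc{S}\cap(\Z^k+s)$, and this forces $z\in E$ because $\mc{W}$ is bounded.

Generic choices of $\pi$ and $s$ are admissible, so every $L$ satisfying (I) and (A) defines a cubical set. Note that, by (I), every row of $L$ has an irrational entry.

\subsection{Diophantine approximation and transference}
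For a real $b\times a$ matrix $A$, let
\[\mu(A)=\inf_{x\in\Z^a\setminus\{0\}}H(x)\prod_{i=1}^b\|(Ax)_i\|\ \in[0,1/2].\]
If $A$ is the column with entries $\alpha_1,\ldots,\alpha_d$, then $\mu(A)>0$ is equivalent to \eqref{eqn.LC}, since a product which vanishes at $n$ vanishes at every multiple of $n$. For a row, that is, a linear form $\ell$, we have $\mu(\ell)=\inf_{x\ne 0} H(x)\|\ell(x)\|$.

The statement of our first lemma is not new. It goes back to Mahler \cite{Mahl} and to Cassels and Swinnerton-Dyer \cite{CSD}, and for general matrices it is due to German \cite[Corollary 1]{Germ}, who proves it using sections of convex bodies and an induction on the dimension. We use a volume argument of Blichfeldt's type, which gives the same exponent as German's with a worse constant.

\begin{lemma}\label{lem.Dual}
If $\mu(A)>0$ then $\mu(A^{\mathsf T})>0$.
\end{lemma}
\begin{proof}
Put $c=\mu(A)$ and $\eta=c/(a+b)$. Fix a nonzero $y\in\Z^b$, write $\gamma=A^{\mathsf T}y$, and choose any numbers $\theta_j>\|\gamma_j\|$. The set
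\[X=\{x\in\Z^a:0\le x_j\le\eta/\theta_j\text{ for all }j\}\]
has $V\ge\eta^a/(\theta_1\cdots\theta_a)$ elements, and $H(x-x')\le V$ for $x,x'\in X$. We claim that $V\eta^b/H(y)<c$.

If not, there is a box $Q=\prod_i[0,\delta_i)\subseteq\T^b$ of volume $c/V$ with $\delta_i\le\eta/\max(1,|y_i|)$. The translates $Ax+Q$, for $x\in X$, are disjoint, since an overlap would give $H(x-x')\prod_i\|(A(x-x'))_i\|<c$. Their union therefore has measure $c$. On the other hand, for $x\in X$ and $z\in Q$ we have
\[y\cdot(Ax+z)=\sum_{j=1}^a x_j\gamma_j+\sum_{i=1}^b y_iz_i.\]
Modulo $1$, each term of the first sum is confined to an arc of length less than $\eta$, and each term of the second to an arc of length at most $\eta$. So the homomorphism $z\mapsto y\cdot z$ from $\T^b$ onto $\T$, which preserves measure, maps the union into an arc of length less than $(a+b)\eta=c$. This is impossible.

The claim gives $H(y)\theta_1\cdots\theta_a>\eta^{a+b}/c$. Letting $\theta_j\to\|\gamma_j\|$, we obtain $\mu(A^{\mathsf T})\ge\eta^{a+b}/c$.
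\end{proof}

The second lemma is a crude form of Hlawka's transference theorem \cite[Chapter V, Theorem V]{Cass}. The idea of applying the pigeonhole principle to multiples of the target is classical.

\begin{lemma}\label{lem.Dense}
Let $\ell$ be a linear form in $m$ variables with $\mu(\ell)>0$. There is a $K\in\N$ such that, for all $N_1,\ldots,N_m\in\N$ and $t\in\R$, some $v\in\Z^m$ satisfies
\[|v_j|\le KN_j\ \text{ for all }j,\qquad\|\ell(v)-t\|\le\frac{K}{N_1\cdots N_m}.\]
\end{lemma}
\begin{proof}
Take an integer $M\ge1/\mu(\ell)$, and put $K=M!$ and $V=N_1\cdots N_m$. Among the $(M+1)V$ points
\[\ell(x)+ht/K\in\T,\qquad x\in\Z^m,\quad 1\le x_j\le N_j,\quad h=0,1,\ldots,M,\]
there are two at distance at most $1/((M+1)V)<\mu(\ell)/V$. They have different values of $h$, because $H(x-x')\le V$. Subtracting, we get $\|\ell(x-x')-ht/K\|\le1/V$ with $1\le h\le M$. Multiply by the integer $K/h$ and take $v=(K/h)(x-x')$.
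\end{proof}

\subsection{Patterns and cells}\label{sec.Patterns}
Let $Y$ be cubical, and write $s=(s',s'')\in\R^d\times\R^r$. For each {\bf label} $n\in\Z^d$ there is exactly one point of $\mc{S}\cap(\Z^k+s)$ whose first $d$ coordinates are $n+s'$, namely
\[z_n=(n+s',\,L(n+s')+w_n),\qquad w_n=\{s''-L(s')-L(n)\}.\]
Regularity says that $w_n\in(0,1)^r$. As points of $\T^r$ the $w_n$ satisfy $w_{n+v}=w_n-L(v)$, and by (I) they are dense.

Put $y_n=\pi(z_n)$. The {\bf patch of shape $\Omega$} at $y_n$ is $\{y_{n+v}:v\in\Omega\cap\Z^d\}$. Two patches have the same {\bf pattern} if they agree after their distinguished points $y_n$ are moved to the origin. A pattern {\bf occurs} in a region of $\R^d$, identified with $E$ by $x\mapsto(x,L(x))$, if it is the pattern at some $y_n$ in that region.

Shapes are always understood to contain the origin.\footnote{This is explicit in \cite{HKWchar} and implicit in \cite{HKW}. Without it Theorem \ref{thm.Main} would fail for $(k,d)=(2,1)$, since the shape $[q,q+1]$ has a pattern of frequency at most $\|q\alpha_1\|$. All of the shapes that we use to disprove repetitivity have the origin in their interior.} All of the shapes below are convex and contain a unit cube, and $y_n$ lies within a bounded distance of $(n,L(n))$. So, at the cost of changing the constant $C$, we may locate occurrences by their labels $n$ instead of by the points $y_n$, and we may take balls to be cubes. We do this from now on.

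For each $i$, the finite set $L_i(\Omega\cap\Z^d)$ cuts $\T$ into open arcs. A product of $r$ such arcs, one for each $i$, is a {\bf cell} of $\Omega$. By regularity, every $w_n$ lies in a cell. The following description of patterns is standard \cite{BV,Juli,HKSW}, and for the cubical window it can be read off from a formula.

\begin{lemma}\label{lem.Cells}
The patches of shape $\Omega$ at $y_n$ and $y_{n'}$ have the same pattern if and only if $w_n$ and $w_{n'}$ lie in the same cell. Every cell corresponds to a pattern.
\end{lemma}
\begin{proof}
We have $z_{n+v}-z_n=(v,-\lfloor w_n-L(v)\rfloor)$. Since $\pi$ is injective on $\Z^k$, the patterns agree exactly when $\lfloor w_n-L(v)\rfloor=\lfloor w_{n'}-L(v)\rfloor$ for all $v\in\Omega\cap\Z^d$. This says that no fractional part $\{L_i(v)\}$ separates the $i$th coordinates of $w_n$ and $w_{n'}$ in $(0,1)$. As $0\in\Omega$, this is the same as lying in one cell. The last assertion holds because the $w_n$ are dense.
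\end{proof}

Let $g_i(\Omega)\le 1$ be the length of the shortest of the arcs in the $i$th coordinate. Directly from the definition, for $v\in\Z^d$ and $N\in\N$,
\begin{align}
g_i(\Omega)&\le 1/N&&\text{if }0,v,\ldots,Nv\in\Omega\text{ and }L_i(v)\notin\Q,\label{eqn.Up1}\\
g_i(\Omega)&\le\|L_i(v)\|&&\text{if }v\in\Omega\text{ and }L_i(v)\notin\Z.\label{eqn.Up2}
\end{align}
Repetitivity gives bounds in the other direction.

\begin{lemma}\label{lem.Cover}
Let $B\subseteq\Z^d$ be finite, and suppose that every pattern of shape $\Omega$ occurs in $n+B$, for every $n\in\Z^d$. Then, regarding $L_i(B)$ as a subset of $\T$,
\[g_1(\Omega)\cdots g_r(\Omega)\ge\frac1{\#B}\qquad\text{and}\qquad g_i(\Omega)\ge\frac1{\#L_i(B)}.\]
\end{lemma}
\begin{proof}
Let $U$ be a cell with sides $g_1(\Omega),\ldots,g_r(\Omega)$. For each $n$ there is a $v\in B$ with $w_{n+v}\in U$, so that $w_n\in U+L(B)$. By density, $\overline U+L(B)=\T^r$. Compare the measures of the two sides, and then those of their projections to the $i$th coordinate.
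\end{proof}

\section{Proof of Theorem \ref{thm.Main}}\label{sec.Main}

Suppose first that $Y$ is LR with respect to $\mc{R}_d$. Then Lemma \ref{lem.Cover} applies to every $\Omega\in\mc{R}_d$, with $B=[-R,R]^d\cap\Z^d$ and $R\ll|\Omega|^{1/d}$. In particular,
\begin{equation}\label{eqn.Low}
g_1(\Omega)\cdots g_r(\Omega)\gg1/|\Omega|.
\end{equation}
For $v\in\Z^d$ let
\[\Omega_v=\{x\in\R^d:|x_j|\le\max(1,|v_j|)\text{ for all }j\},\]
a rectangle of volume $2^dH(v)$ which contains $v$.

{\it No column of $L$ has two irrational entries.} If column $j$ had two, then \eqref{eqn.Up1} and \eqref{eqn.Low}, applied to $\Omega_{Ne_j}$, would give $N^{-2}\gg N^{-1}$ for all $N$.

{\it There is only one row.} Suppose that $r\ge2$. The second row has an irrational entry, so the entry above it is a rational number, with denominator $q$ say. Hence $\#L_1(B)\le q(2R+1)^{d-1}$. But the first row also has an irrational entry $\alpha_{1j}$, and \eqref{eqn.Up1} and Lemma \ref{lem.Cover} give
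\[N^{-1}\ge g_1(\Omega_{Ne_j})\gg N^{-(d-1)/d},\]
which is false for large $N$.

{\it The row satisfies \eqref{eqn.LC}.} Now that $r=1$, it follows from (A), \eqref{eqn.Up2}, and \eqref{eqn.Low} that
\[\|L(v)\|\ge g_1(\Omega_v)\gg1/H(v)\]
for all nonzero $v\in\Z^d$. Thus $\mu(L)>0$, and Lemma \ref{lem.Dual} gives \eqref{eqn.LC}.

For the converse, suppose that \eqref{eqn.LC} holds and let $L(x)=\alpha_1x_1+\cdots+\alpha_dx_d$. By Lemma \ref{lem.Dual} we have $c=\mu(L)>0$. This implies (A), and also (I) since $\alpha_1$ is irrational, so $L$ defines a cubical set $Y$. Let $\Omega\in\mc{R}_d$. Any two of its integer points satisfy $H(v-v')\le|\Omega|$, so every cell is an arc of length at least $c/|\Omega|$.

Take $K$ from Lemma \ref{lem.Dense}, and let $N$ be the least positive integer with $K/N^d<c/(2|\Omega|)$. Given a label $n$ and a cell, that lemma provides a $v$ with $|v|\le KN$ for which $w_{n+v}=w_n-L(v)$ is within $K/N^d$ of the midpoint of the cell, and hence inside it. By Lemma \ref{lem.Cells}, every pattern of shape $\Omega$ occurs in every cube of side $2KN+1$. Such a cube has volume $\ll|\Omega|$, so $Y$ is LR with respect to $\mc{R}_d$. \qed

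\section{Proofs of Theorems \ref{thm.Omega} and \ref{thm.Convex}}\label{sec.Other}

If $\Omega$ is convex and contains a unit cube, then $C\Omega$ contains at most $(C+1)^d|\Omega|$ integer points. So, for such shapes, Lemma \ref{lem.Cover} shows that \eqref{eqn.Low} follows from $\LRO$ as well as from LR.

\begin{proof}[Proof of Theorem \ref{thm.Omega}]
Let $Y$ be $\LRO$ with respect to $\mc{R}_d$. As in Section \ref{sec.Main}, no column of $L$ has two irrational entries, and by (A) every column has one. The nonempty sets $J_i=\{j:\alpha_{ij}\notin\Q\}$ therefore partition $\{1,\ldots,d\}$. If $v\ne0$ is supported on $J_i$, then all forms other than $L_i$ are rational at $v$, so $L_i(v)\notin\Q$ by (A). Hence
\[\|L_i(v)\|\ge g_i(\Omega_v)\gg1/H(v),\]
by \eqref{eqn.Up2} and \eqref{eqn.Low}. By Lemma \ref{lem.Dual}, the vector $(\alpha_{ij})_{j\in J_i}$ satisfies \eqref{eqn.LC} in dimension $m_i=\#J_i$.

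Conversely, given solutions of \eqref{eqn.LC} in dimensions $m_1,\ldots,m_r$, let $L$ be the block diagonal matrix which has them as its $1\times m_i$ blocks. By Lemma \ref{lem.Dual} each block has $\mu\ge c$, for some $c>0$, and so (I) and (A) hold. Choose $K$ so that Lemma \ref{lem.Dense} holds for every block, and an integer $T>2K/c$. Let $\Omega\in\mc{R}_d$ have sides $N_1,\ldots,N_d$, and factor it along the blocks as $\Omega^{(1)}\times\cdots\times\Omega^{(r)}$. The $i$th side of any cell has length at least $c/|\Omega^{(i)}|$. Given $n$ and a cell, we apply Lemma \ref{lem.Dense} to each block separately, with the integers $TN_j$, and find a $v$ with $|v_j|\le KTN_j$ for which $w_{n+v}$ is in the cell. Thus every pattern occurs in every translate of $(2KT+1)\Omega$.

If $k=2d$ then each $J_i$ is a singleton, so the matrices in question lie in a countable union of affine subspaces of dimension $d$. They include all diagonal matrices with badly approximable diagonal entries. The badly approximable numbers have Hausdorff dimension $1$, by Jarn\'ik's theorem \cite{Jarn}, and the dimension of a product of Borel sets is at least the sum of their dimensions \cite[Chapter 7]{Falc}. So the dimension is exactly $d$.
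\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Convex}]
For nonzero $v\in\Z^d$, let $\Gamma_v$ be the convex hull of the cubes $[-1,1]^d$ and $v+[-1,1]^d$. It has integer vertices, inradius at least $1$, and volume $\ll|v|$. Either form of repetitivity therefore gives
\[g_1(\Gamma_v)\cdots g_r(\Gamma_v)\gg1/|v|.\]
Each set $\{u\in\Q^d:L_i(u)\in\Q\}$ is a proper subspace of $\Q^d$, so there is a $u\in\Z^d$ at which all of the forms are irrational. Taking $v=Nu$ and using \eqref{eqn.Up1} gives $N^{-r}\gg N^{-1}$, so $r=1$. Now, by (A) and the pigeonhole principle, for each $N$ there is a $v$ with $0<|v|\le N$ and $0<\|L(v)\|\le N^{-d}$. Then \eqref{eqn.Up2} gives $N^{-d}\gg N^{-1}$, so $d=1$.
\end{proof}

\section{Canonical cut and project sets}\label{sec.Canonical}

A {\bf canonical} cut and project set is defined in the same way as a cubical one, but with the window $\mc{W}=[0,1]^r-L([0,1]^d)$. A label may now belong to several points, and the patch of shape $\Omega$ at a point labelled $n$ consists of all points with labels in $n+\Omega$. We keep the definitions of $w_n$ and of cells. The points labelled $n$ correspond to the $\xi\in\mc{W}$ which are congruent to $w_n$ modulo $\Z^r$, and the pattern at such a point is encoded by the set
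\begin{equation}\label{eqn.Canon}
\{(v,m)\in(\Omega\cap\Z^d)\times\Z^r:\xi+m-L(v)\in\mc{W}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.Canonical}]
Let $a_i$ be the minimum of the $i$th coordinate on $\mc{W}$, and put $a=(a_1,\ldots,a_r)$. For each $i$ we have $a_i=-L_i(\epsilon)$ for some $\epsilon\in\{0,1\}^d$, and $\mc{W}$ contains the cube $[0,1]^r-L(\epsilon)$. It follows that, for fixed $v$, the least value of $m_i$ in \eqref{eqn.Canon} is
\[-\lfloor\xi_i-a_i-L_i(v)\rfloor.\]
By regularity, $\xi_i\notin L_i(\Z^d)+\Z$. So the pattern at a point labelled $n$ determines the cell containing $w_n-a$. Since the points $w_n-a$ are dense, the proof of Lemma \ref{lem.Cover} applies with them in place of the $w_n$. All of our necessary conditions were deduced from that lemma, (I), and (A), so they continue to hold.

In the proofs of sufficiency $L$ is block diagonal, possibly with one block. Then $\mc{W}$ is a product of intervals, the $i$th of which has its endpoints in $\Z-L_i(\{0,1\}^d)$. Put $\Omega'=\Omega+[-1,1]^d$. The set \eqref{eqn.Canon}, and the condition $\xi\in\mc{W}$, can change only when some $\xi_i$ crosses $L_i(\Omega'\cap\Z^d)+\Z$. Hence, if $w_n$ and $w_{n'}$ lie in the same cell of $\Omega'$, then the same patterns of shape $\Omega$ occur at the labels $n$ and $n'$. The sides of $\Omega'$ are at most three times those of $\Omega$, so it suffices to apply the earlier arguments to the cells of $\Omega'$.
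\end{proof}

\end{document}
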